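# An Optimal 5/2-Approximation for Interval Selection in Sliding Windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** In sliding-window Interval Selection, intervals of arbitrary lengths arrive in a stream, and one must maintain a large set of pairwise disjoint intervals among the $L$ most recent ones. Let $k$ be the optimum in the current window. Alexandru and Konrad gave an $(11/3+\varepsilon)$-approximation in $\tilde O(k)$ space, proved that a $(5/2-\varepsilon)$-approximation needs $\Omega(L)$ space, and asked whether the gap can be closed. We close it with a deterministic algorithm that always reports at least $\lceil 2k/5\rceil$ disjoint intervals and uses $O(k\log^3(2k))$ words. A variant achieves ratio $5/2+\varepsilon$ with $O(k\log^3(2/\varepsilon))$ words. The guarantee $\lceil 2k/5\rceil$ is best possible for every fixed $k$.

## 1. Introduction

The input is a stream of closed bounded intervals, called *items*, which arrive at times $1,2,\dots$. Equal intervals arriving at different times are different items. In the sliding-window model [6], the *window* at time $t$ consists of the last $\min(t,L)$ items.

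For a set $X$ of items, let $\alpha(X)$ be the maximum number of pairwise disjoint items in $X$. We write $k$ for the value of $\alpha$ on the current window. After every arrival, the algorithm must report pairwise disjoint items from the window. It is a $c$-approximation if it always reports at least $k/c$ items.

As in previous work, an interval occupies $O(1)$ words. A word holds one endpoint or $O(\log L)$ bits. Our algorithms only compare and copy endpoints.

### Previous results

For streams without expiry, Emek, Halldórsson and Rosén [7] gave a 2-approximation in space linear in the optimum, and showed that the ratio 2 is optimal. Cabello and Pérez-Lantero [4] gave a simpler algorithm with the same guarantee. Unit intervals have also been studied in random-order streams [2].

Alexandru and Konrad [1] introduced the sliding-window problem and showed that the optimal ratio for unit intervals is 2. For arbitrary lengths they proved the following.

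* A deterministic $(11/3+\varepsilon)$-approximation is possible in $\tilde O(k)$ space, where $\tilde O$ hides polylogarithmic factors and the dependence on $\varepsilon$. This is their main theorem.
* Every $(5/2-\varepsilon)$-approximation, even a randomized one, needs $\Omega(L)$ bits.

They left closing this gap as an open problem. To our knowledge, these are the best previously known bounds.

### New results

**Theorem 1.** There is a deterministic sliding-window algorithm for intervals of arbitrary lengths that, at every time, reports at least $\lceil 2k/5\rceil$ pairwise disjoint items of the window and uses $O(k\log^3(2k))$ words. In particular, it is a $5/2$-approximation.

By the lower bound of [1], this ratio is optimal. An arbitrarily small loss in the ratio makes the space linear in $k$.

**Theorem 2.** For every $\varepsilon\in(0,1]$, there is a deterministic sliding-window $(5/2+\varepsilon)$-approximation algorithm that uses $O(k\log^3(2/\varepsilon))$ words at every time.

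In both theorems $k$ is the optimum of the *current* window, and it need not be known in advance.

We also show that Theorem 1 is tight for each individual value of $k$. This is a routine extension of the construction in [1].

**Proposition 3.** Let $k\ge2$, and let $L/k$ exceed a sufficiently large absolute constant. Suppose that, for each stream and time, a randomized algorithm does the following with probability at least $2/3$: it reports a feasible solution, and this solution has more than $\lceil 2k/5\rceil$ items if the window optimum equals $k$. Then the algorithm uses $\Omega(L/k)$ bits.

### Approach

The algorithm maintains a local guarantee:

> The convex hull of any five disjoint unexpired items contains two disjoint unexpired items that are in memory.

We partition the stream online into cliques, called colours (Section 2). For a triple or quadruple of colours, a constant-size *monitor* keeps substitutes for disjoint items of those colours (Section 3). A monitor works for all possible window starts simultaneously. Only a few tuples need monitors (Section 4). Finally, restarting the construction ties its space to the current optimum (Section 5).

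Several ingredients have precedents. Greedy online clique partition and its factor-2 guarantee go back to Gyárfás and Lehel [8]. Storing the extreme members of a clique is used in [4, 7]. Using structure learned earlier to guide later computations is the main idea of [1]. The restart rule is the smooth histogram of Braverman and Ostrovsky [3]; see also [9]. Here that rule serves only to bound space, and it costs nothing in the ratio of Theorem 1. The proofs of Theorems 1 and 2 are self-contained.

**Notation.** We write $I=[\ell(I),r(I)]$, and $I<J$ if $r(I)<\ell(J)$. For $I<J$, let $\operatorname{hull}(I,J)=[\ell(I),r(J)]$.

## 2. Colouring the stream

Sections 2–4 describe a *run*. A run starts at some time and processes all items from then on, without reference to $L$. It has a parameter $h\in\{1,2,\dots\}\cup\{\infty\}$. Theorem 1 uses $h=\infty$.

A run assigns items to *colours*. Each colour $c$ has a *level* $j$ with $0\le j<h$. Its *core* $[\lambda_c,\rho_c]$ is the intersection of all items assigned to it so far. These items are its *members*.

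**Colouring rule.** When $I$ arrives, let $j\ge0$ be the smallest integer such that $I$ contains at most three cores of level $j$. If $j\ge h$, discard $I$. Otherwise apply the first applicable rule below, choosing the leftmost core in case of a tie.

1. If $I$ contains a level-$j$ core, assign $I$ to that colour.
2. If $I$ intersects a level-$j$ core, assign $I$ to that colour.
3. Create a new level-$j$ colour with sole member $I$.

Cores are always nonempty and can only shrink. Cores of the same level are pairwise disjoint, so their left-to-right order never changes.

Each colour $c$ stores just three of its members:

* its latest member, whose arrival time we denote by $\tau_c$;
* its *left witness*, the earliest member with left endpoint $\lambda_c$;
* its *right witness*, the earliest member with right endpoint $\rho_c$.

A witness either created its colour or strictly shrank the core, so it was not handled by rule 1. Hence **a witness contained no core of its own level just before it arrived**.

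**Lemma 4.** Let $a,b$ be colours of the same level, with the core of $a$ to the left of the core of $b$. Then $[\lambda_a,\rho_b]$ contains a stored member of $a$ or $b$.

*Proof.* Let $A$ be the left witness of $a$ and $B$ the right witness of $b$. By symmetry, assume that $A$ arrived after $B$. When $A$ arrived, the core of $b$ was $[\lambda',\rho_b]$ for some $\lambda'$. Immediately afterwards, the core of $a$ began at $\ell(A)=\lambda_a$ and lay to the left of this core. So $\ell(A)<\lambda'$. Since $A$ does not contain $[\lambda',\rho_b]$, we have $r(A)<\rho_b$. ∎

**Lemma 5.** Let $X$ be the set of items seen by a run. Let $m_j$ be the number of its level-$j$ colours, and let $m=m_0$.

* (a) $\alpha(X)\le m\le2\alpha(X)$.
* (b) $m_{j+1}\le m_j/2$ for all $j$. Hence there are at most $2m$ colours and at most $1+\log_2m$ nonempty levels.
* (c) If $h<\infty$, the set $D$ of discarded items satisfies $\alpha(D)\le2^{-h}\alpha(X)$. If $h=\infty$, nothing is discarded.

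*Proof.* Let $X_j$ be the set of members of level-$j$ colours. Suppose $q=m_j\ge 1$, and list these colours from left to right as $c_1,\dots,c_q$. Take the right witness of $c_1$, which lies in $(-\infty,\rho_{c_1}]$. Also apply Lemma 4 to the pairs $(c_2,c_3),(c_4,c_5),\dots$. This gives $\lceil q/2\rceil$ disjoint items, so
$$m_j\le2\alpha(X_j).$$
Every item of $X$ contains a current level-0 core, so $\alpha(X)\le m_0$. This proves (a).

Let $Y_j$ be the set of items for which the colouring rule chose an integer greater than $j$. Each of them contained four level-$j$ cores on arrival, and still does. Thus $\alpha(Y_j)\le m_j/4$. Since $X_{j+1}\subseteq Y_j$, we get $m_{j+1}\le m_j/2$, which proves (b).

For finite $h$ we have $D=Y_{h-1}$. Hence $\alpha(D)\le m_{h-1}/4\le2^{-h-1}m\le2^{-h}\alpha(X)$. ∎

From here to the end of Section 4, fix the current time $t$ and a time $s\le t$ no earlier than the start of the run. Call an item *active* if it arrived in $[s,t]$. The time $s$ is used only in the analysis. "Stored" means held by the run at time $t$.

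**Lemma 6.** Suppose that 24 colours of one level each have an active member and have their cores inside a convex set $H$. Then $H$ contains two disjoint active stored items.

*Proof.* Suppose four of these colours were created at time $s$ or later. All their members are active. Apply Lemma 4 to the left two and to the right two.

Otherwise, at least 21 of the colours were created before $s$. List 21 of them from left to right as $d_1,\dots,d_{21}$. For $i\in\{6,16\}$, let $R_i$ be the latest member of $d_i$. It is active and stored, and all 21 colours existed before it arrived.

Suppose $R_i$ intersects the current core of $d_{i+5}$. Then on arrival it intersected the cores of both $d_i$ and $d_{i+5}$. It therefore contained the four cores of $d_{i+1},\dots,d_{i+4}$, contrary to the colouring rule. The same argument applies to $d_{i-5}$.

So $R_i$ lies strictly between the cores of $d_{i-5}$ and $d_{i+5}$. Hence $R_6$ and $R_{16}$ lie in $H$ and are separated by the core of $d_{11}$. ∎

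## 3. Monitors

Add two *sentinel colours*, whose sole members, and hence cores, are $\{-\infty\}$ and $\{+\infty\}$. We regard these two members, the *sentinels*, as having arrived before the run began. They are never counted as stored items. Sentinel colours have no level, and all other colours are called *ordinary*.

### 3.1 Tests and trackers

Just after an arriving item $I$ has been coloured, we may test it against the core of an existing colour:

* $I$ passes the *left test for $a$* if $\ell(I)\ge\lambda_a$;
* $I$ passes the *right test for $b$* if $r(I)\le\rho_b$.

Tests use the cores at the time $I$ arrives, and are never re-evaluated. They have two properties.

**(T1)** Let $G<G'$ be members of $a$ and $b$ respectively, arriving in either order. Then $G$ passes the right test for $b$, and $G'$ passes the left test for $a$, whenever these tests are performed.

Indeed, the successive cores of $b$ are nested and nonempty, so each of them intersects every past or future member of $b$. Thus $\rho_b\ge\ell(G')>r(G)$ whenever $b$ exists. The other claim is symmetric.

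**(T2)** If $I$ passed the left test for $a$, then $\ell(I)\ge\ell(J)$ for every member $J$ of $a$ that arrived before $I$. If $I$ passed the right test for $b$, then $r(I)\le r(J)$ for every member $J$ of $b$ that arrived before $I$.

This holds because a core is contained in every member that has already arrived.

For distinct colours $a,b$, an *$(a,b)$-tracker* for a block of consecutive times keeps two entries.

* Its *first entry* has the largest left endpoint among the members of $a$ that arrive in the block and pass the right test for $b$.
* Its *second entry* has the smallest right endpoint among the members of $b$ that arrive in the block and pass the left test for $a$.

An entry is undefined if there is no candidate. Ties go to the earlier item.

**Lemma 7.** Suppose the times $v,\dots,t$ are partitioned into blocks, each with an $(a,b)$-tracker. Let $G<G'$ be members of $a$ and $b$ that have arrived by time $t$, at least one of them in $[v,t]$. Then some entry of these trackers is contained in $\operatorname{hull}(G,G')$.

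*Proof.* If $G$ arrived in $[v,t]$, let $A$ be the first entry of the tracker for the block containing that arrival. Otherwise let $A=G$. Define $B$ from $G'$ in the same way, using the second entry. By (T1), both are defined, and
$$\ell(A)\ge\ell(G),\qquad r(B)\le r(G').$$

Whichever of $A,B$ arrived later did so in $[v,t]$. It is therefore a tracker entry and passed its test. If it is $A$, then (T2) gives $r(A)\le r(B)\le r(G')$. If it is $B$, then (T2) gives $\ell(B)\ge\ell(A)\ge\ell(G)$. In either case it lies in $\operatorname{hull}(G,G')$. ∎

### 3.2 The two kinds of monitor

A monitor belongs to an ordered tuple of distinct colours. It divides its lifetime into *phases*. The first phase begins when the monitor is created. If a phase closes at time $u$, the next one begins at time $u+1$ with empty trackers. In particular, the current phase may be empty.

**Triple monitor for $(a,b,c)$.** It keeps an $(a,b)$-tracker and a $(b,c)$-tracker for the current phase. The phase closes when a member of $b$ arrives that passes both the left test for $a$ and the right test for $c$. The monitor also stores the item that most recently closed a phase.

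**Quadruple monitor for $(a,b,c,d)$.** In each phase it runs an $(a,b)$-tracker with entries $(A,B)$ and a $(c,d)$-tracker with entries $(C,D)$. The phase closes as soon as, after updating the trackers, $B$ and $C$ are both defined and $B<C$. The monitor retains the trackers of the current phase and of the most recently closed phase.

Each monitor uses $O(1)$ words.

A *chain* is a sequence $G_1<\dots<G_p$ in which every term is an active coloured item or a sentinel. Its terms have distinct colours, and its interior terms are active items. Its *hull* is $\operatorname{hull}(G_1,G_p)$.

A chain of length 3 or 4 is *monitored* if a monitor for its tuple of colours processed its last-arriving term and has been kept ever since. The monitor need not have seen the other terms.

**Lemma 8.** The hull of a monitored chain $G_1<G_2<G_3$ contains an active stored item.

*Proof.* By (T1), $G_2$ closes a phase if the monitor processes it.

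Suppose no phase has closed. Then the monitor was created after $G_2$ arrived, so its only phase lies within $[s,t]$. This phase contains the arrival of the last-arriving term, which must be $G_1$ or $G_3$. Apply Lemma 7 to $(G_1,G_2)$ or $(G_2,G_3)$, respectively.

Otherwise, let $E$ be the stored item that most recently closed a phase. Either $G_2$ arrived before the monitor was created, or it closed a phase itself. So $E$ arrived no earlier than $G_2$. Thus $E$ is active, and so is every item of the current phase.

If $E\subseteq\operatorname{hull}(G_1,G_3)$, we are done. If $\ell(E)<\ell(G_1)$, then by (T2) the item $G_1$ arrived after $E$, that is, in the current phase. Apply Lemma 7 to $(G_1,G_2)$. The case $r(E)>r(G_3)$ is symmetric. ∎

**Lemma 9.** For a monitored chain $G_1<G_2<G_3<G_4$, at least one of the following holds:

* (i) $\operatorname{hull}(G_1,G_2)$ contains an active stored item;
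* (ii) $\operatorname{hull}(G_3,G_4)$ contains an active stored item;
* (iii) $\operatorname{hull}(G_1,G_4)$ contains two disjoint active stored items.

*Proof.* Call a retained phase *fresh* if it begins at time $s$ or later. The fresh phases partition a possibly empty final segment of $[s,t]$. If some $G_i$ arrived in a fresh phase, Lemma 7 gives (i) or (ii). So assume that no $G_i$ arrived in a fresh phase.

*Case 1: some retained phase began before $s$.* Let $\Phi$ be the latest such phase. Every time in $[s,t]$ belongs to $\Phi$ or to a fresh phase. Hence the active items $G_2$ and $G_3$ both arrived in $\Phi$. Let $G$ be the later of the two. By (T1), just after $G$ is processed, the entries $B,C$ of $\Phi$ are defined and satisfy
$$r(B)\le r(G_2)<\ell(G_3)\le\ell(C).$$

So $\Phi$ closes at this moment. The closing condition did not hold before $G$ arrived, since otherwise $\Phi$ would have closed earlier. Therefore $G$ itself became $B$ or $C$. As $\Phi$ is retained, $G$ is still stored, and (i) or (ii) holds.

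*Case 2: all retained phases are fresh.* The monitor processed the last-arriving term of the chain, and by assumption it did not do so in a retained phase. So some phase has closed.

Let $B<C$ be the entries of the most recently closed phase. They are stored, and they are active because this phase is fresh. By assumption, $G_1$ and $G_4$ arrived before this phase began. Now (T2) gives $\ell(B)\ge\ell(G_1)$ and $r(C)\le r(G_4)$, so (iii) holds. ∎

## 4. A complete run

For an ordinary colour $c$, we define a set $N(c)$ of colours. It contains $c$ and the two sentinel colours. In addition, for each level, consider the colours $d$ of that level with $\tau_d>\tau_c$, and include:

* the 24 leftmost of those whose cores lie entirely to the right of the core of $c$;
* the 24 rightmost of those whose cores lie entirely to the left of the core of $c$.

If there are fewer than 24 on a side, include all of them.

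An ordered triple or quadruple of distinct colours is *listed* if it contains an ordinary colour $c$ such that all its colours belong to $N(c)$.

**A run processes each arriving item in three steps.**

1. Apply the colouring rule, and update the core and stored members of the affected colour.
2. Recompute the listed tuples. Delete the monitors of tuples that are no longer listed. Create an empty monitor for each listed tuple that has none.
3. Pass the item to every monitor, including the new ones. Monitors ignore discarded items.

Let $m$ be the number of level-0 colours, and let $g=\min\{h,1+\log_2m\}$. By Lemma 5(b), there are at most $2m$ ordinary colours, and $|N(c)|\le3+48g$ for each of them. Each $c$ accounts for $O(g^3)$ listed tuples, since these contain $c$ and at most three other colours of $N(c)$. So the run uses
$$O(mg^3)\text{ words.}\tag{1}$$

**Lemma 10.** If a chain of length 3 or 4 is not monitored, then its hull contains two disjoint active stored items.

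*Proof.* Let $u$ be the arrival time of the last-arriving term. Since the chain is not monitored, its tuple of colours was not listed at some time $v\in[u,t]$.

Consider the state at time $v$. All terms have arrived, so the cores of their colours are pairwise disjoint and lie in the hull $H$ of the chain. Let $c$ be the ordinary colour of the tuple with the smallest $\tau_c$. Then $\tau_c\ge s$.

As the tuple is not listed, one of its colours $d$ is outside $N(c)$. This colour is ordinary, it has $\tau_d>\tau_c$, and its core is disjoint from that of $c$. By the definition of $N(c)$, there are 24 colours of the same level as $d$ whose latest members arrived after $\tau_c$ and whose cores lie between the cores of $c$ and $d$.

These 24 colours have active members. Their cores lie in $H$ at time $v$, and hence also at time $t$. Apply Lemma 6. ∎

We can now prove the local guarantee.

**Lemma 11.**

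* (a) The hull of every chain of length 3 contains an active stored item.
* (b) The hull of every chain of length 5 contains two disjoint active stored items.

*Proof.* Part (a) follows from Lemmas 8 and 10.

For (b), let the chain be $I_1<\dots<I_5$. Apply Lemmas 9 and 10 to the chain $I_1<I_2<I_4<I_5$. There are three possible outcomes.

* $\operatorname{hull}(I_1,I_5)$ contains two disjoint active stored items. Then we are done.
* $\operatorname{hull}(I_1,I_2)$ contains an active stored item. Part (a) gives a second one in the disjoint set $\operatorname{hull}(I_3,I_5)$.
* $\operatorname{hull}(I_4,I_5)$ contains an active stored item. Part (a) gives a second one in the disjoint set $\operatorname{hull}(I_1,I_3)$. ∎

**Corollary 12.** If there are $k'$ pairwise disjoint active coloured items, then there are at least $\lceil2k'/5\rceil$ pairwise disjoint active stored items.

*Proof.* Add both sentinels to obtain a chain of length $k'+2$. Split it into consecutive groups of five, followed by a remainder of at most four terms. The groups and the remainder have disjoint hulls.

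By Lemma 11, each group of five yields two items, and the remainder yields one more if it has at least three terms. The total is
$$\left\lfloor\frac{2(k'+2)}5\right\rfloor=\left\lceil\frac{2k'}5\right\rceil .$$
∎

## 5. Proofs of Theorems 1 and 2

Corollary 12 holds for every $s$ from the start of the run onwards. So any run that started no later than the window can supply the answer. It remains to keep such a run whose space is bounded in terms of the current optimum.

We maintain several runs, with start times $s_1<\dots<s_q$. Let $m^{(i)}$ be the number of level-0 colours of run $i$. Runs are renumbered after each deletion. At time $t$, with window start $s=\max\{1,t-L+1\}$, do the following.

1. Start a new run, and feed the new item to all runs.
2. While some $i\le q-2$ satisfies $m^{(i)}\le2m^{(i+2)}$, delete run $i+1$.
3. While $q\ge2$ and $s_2\le s$, delete run 1.
4. Among the items stored by run 1 that lie in the window, report a largest pairwise disjoint subset. The earliest-right-endpoint greedy algorithm finds one.

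After these steps $s_q=t$. Also $s_1\le s$, because run 1 is deleted only when its successor started no later than $s$.

Write $\alpha[u,v]$ for the optimum of the items arriving at times $u,\dots,v$.

**Lemma 13.** After each update, $\alpha[s_1,t]\le5k$ and $\sum_i m^{(i)}\le40k$.

*Proof.* We claim that any two consecutive runs satisfy
$$s_{i+1}=s_i+1\qquad\text{or}\qquad\alpha[s_i,s_{i+1}-1]\le4\,\alpha[s_{i+1},t].\tag{2}$$
Runs that became consecutive in step 1 satisfy the first alternative. Suppose two runs became consecutive in step 2 at time $u$. At that moment, Lemma 5(a) gives
$$\alpha[s_i,s_{i+1}-1]\le m^{(i)}\le2m^{(i+1)}\le4\,\alpha[s_{i+1},u].$$
As time passes, the left side is fixed and the right side cannot decrease. This proves (2).

If $s_1=s$, then $\alpha[s_1,t]=k$. Otherwise $s_1<s\le t$, so $q\ge2$, and step 3 ensures $s<s_2$. Thus $s_2\ge s_1+2$, and (2) gives
$$\alpha[s_1,t]\le\alpha[s_1,s_2-1]+\alpha[s_2,t]\le5\,\alpha[s_2,t]\le5k.$$

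By Lemma 5(a), every $m^{(i)}$ is at most $10k$. Step 2 ensures $m^{(i+2)}<m^{(i)}/2$ for all $i\le q-2$, and step 3 preserves this. Summing two geometric series gives $\sum_i m^{(i)}\le40k$. ∎

**Space.** By (1) and Lemma 13, the total space is
$$O\!\left(k\cdot\min\{h,\log_2(2k)\}^3\right)\text{ words.}\tag{3}$$
The same bound holds during an update, because an arrival adds one run, increases each $m^{(i)}$ by at most one, and changes $k$ by at most one.

Unbounded timestamps are not needed. For each stored item and each run, it suffices to record its age, capped at $L$. To compare the values $\tau_c$, each run keeps its colours in order of most recent use. All counters and pointers therefore have $O(\log L)$ bits. Each update takes time polynomial in $k$.

**Proof of Theorem 1.** Take $h=\infty$. No item is discarded. Corollary 12, applied to run 1 and the window start $s$, shows that at least $\lceil2k/5\rceil$ items are reported. The space bound is (3). ∎

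**Proof of Theorem 2.** Take $h=\lceil\log_2(20/\varepsilon)\rceil$. By Lemmas 5(c) and 13, run 1 has discarded at most $2^{-h}\cdot5k\le\varepsilon k/4$ items of any fixed optimal solution for the window. By Corollary 12, the output has size at least
$$\frac25\left(1-\frac\varepsilon4\right)k\ \ge\ \frac{k}{5/2+\varepsilon}.$$
The inequality holds because $(1-\varepsilon/4)(1+2\varepsilon/5)\ge1$ for $0<\varepsilon\le1$. The space bound is again (3). ∎

**Remark.** Since Corollary 12 holds for all $s$, the algorithm of Theorem 1 also gives a $5/2$-approximation for any window length $L'\le L$ specified at query time.

## 6. Proof of Proposition 3

We place copies of the five-interval gadget of Alexandru and Konrad [1] side by side, using our own coordinates.

In the three-party Chain problem, Alice holds $x\in\{0,1\}^n$, Bob holds $i\in\{1,\dots,n\}$ and $y\in\{0,1\}^n$, and Charlie holds $j\in\{1,\dots,n\}$. They are promised that $x_i=y_j$. Alice sends a message to Bob, Bob sends one to Charlie, and Charlie must output this common bit. We use the following known result [5, 10]: every randomized protocol with success probability at least $2/3$ has a message of $\Omega(n)$ bits.

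**The gadget.** Let $n=\lfloor L/k\rfloor$, $\Delta=n+2$ and $M=(2n+2)\Delta$. Put
$$p=i\Delta+j,\qquad p'=M-(i+1)\Delta+j+1.$$
For $a,b\in\{1,\dots,n\}$, define
$$P_a=[0,a\Delta],\qquad Q_b=[\,i\Delta+b+1,\ M-(i+1)\Delta+b\,],\qquad P'_a=[M-a\Delta,M],$$
$$F=[p-\tfrac12,p],\qquad F'=[p',p'+\tfrac12].$$
Using $j,b\le\Delta-2$ and $(i+1)\Delta\le M/2$, one checks directly that:

* $P_i<F<Q_j<F'<P'_i$;
* $p$ lies in $F$, in every $P_a$ with $a>i$, and in every $Q_b$ with $b<j$;
* $p'$ lies in $F'$, in every $P'_a$ with $a>i$, and in every $Q_b$ with $b>j$.

The gadget has five *slots*, in the order $P,F,Q,F',P'$. The intervals of any one slot pairwise intersect. Place $\lceil k/5\rceil$ disjoint translates of the gadget on the line, and keep only the first $k$ slots. Let $Z$ be a fixed interval containing all the translates of $[0,M]$.

**The protocol.** The players simulate the algorithm and pass on its memory state. Bob also forwards $i$.

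1. Alice performs rounds $a=1,\dots,n$. In round $a$ she feeds one item for each kept slot of type $P$ or $P'$. It is the corresponding copy of $P_a$ or $P'_a$ if $x_a=1$, and $Z$ otherwise.
2. Bob performs rounds $b=1,\dots,n$. In round $b$ he feeds one item for each kept slot of type $Q$. It is the corresponding copy of $Q_b$ if $y_b=1$, and $Z$ otherwise.
3. Charlie feeds the kept copies of $F$ and $F'$. At most $kn\le L$ items have now arrived since the start of Alice's round $i$. He appends copies of $Z$ until this number is exactly $L$.

The final window thus starts with Alice's round $i$.

If the common bit is 1, the window contains $k$ disjoint items, one per slot. Its optimum is exactly $k$, since each slot is a clique and $Z$ intersects everything.

If the common bit is 0, every item of the window contains a copy of $p$ or $p'$. In a gadget with at most two kept slots, $p$ alone suffices. So $\lceil2k/5\rceil$ points pierce all items of the window, and the optimum is at most $\lceil2k/5\rceil$.

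Charlie outputs 1 exactly when the algorithm reports more than $\lceil2k/5\rceil$ items. He is correct with probability at least $2/3$. An algorithm using $S$ bits yields messages of $S+O(\log n)$ bits. Hence $S=\Omega(n)=\Omega(L/k)$. ∎

## 7. Conclusion

The optimal approximation ratio for sliding-window Interval Selection with arbitrary lengths in $\tilde O(k)$ space is exactly $5/2$, and it is attained deterministically. Every larger constant ratio is attainable in $O(k)$ words. We do not know whether $O(k)$ words also suffice for the ratio $5/2$ itself.
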